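\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\newtheorem{remark}{Remark}[section]
\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Covariant theories without extra degrees of freedom and their cosmological perturbations:\\
Application to a model with the exact Bianchi I dynamics of LQC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a local, generally covariant action, in closed form, whose Bianchi I sector is exactly the effective dynamics of Loop Quantum Cosmology (LQC) for a scalar field with any potential. Earlier covariant models of the LQC bounce match only its isotropic sector. Every anisotropic LQC solution with positive density that reaches large volume solves the new theory throughout the bounce, and the theory has the same number of local degrees of freedom as General Relativity. Linear perturbations of these solutions have positive energy at short wavelengths and obey a bound uniform in the wave vector. This holds at arbitrary anisotropy if one term that vanishes on the background is included, and for moderate anisotropy without it. On isotropic backgrounds we obtain decoupled Mukhanov--Sasaki equations, regular at the bounce. The same method decouples the scalar perturbations of the $f(\chi)$ theory of de Haro, Arest\'e Sal\'o and Elizalde.
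\end{abstract}

\maketitle

\section{Introduction}

Holonomy corrected Loop Quantum Cosmology (LQC) replaces the big bang of the flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) universe by a bounce, governed by $H^2=\frac{\rho}{3}(1-\rho/\rho_c)$ \cite{aps}. This equation says nothing about inhomogeneities, which is a reason to look for a covariant action that reproduces it. Many actions can share one Friedmann equation. However, LQC also predicts the dynamics of the anisotropic Bianchi I universe \cite{awe}. This is a much sharper test, and a relevant one, because shear grows during contraction.

The first covariant descriptions used Palatini $f(R)$ gravity \cite{os} and order reduction \cite{sot}, and the latter work already doubted that anisotropic models admit such a description. Mimetic gravity gives the isotropic background exactly \cite{cm,llnw}, but it has an additional scalar mode with a gradient instability \cite{hap}.

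De Haro, Arest\'e Sal\'o and Elizalde \cite{hae} avoided the mimetic field. They added to the Einstein--Hilbert Lagrangian a function $f(\chi)$ of the expansion $\chi$ of the level surfaces of the matter field, and recovered the isotropic LQC background with a multivalued $f$. They counted one more degree of freedom than in General Relativity (GR), and found for the scalar perturbations a coupled system, which they treated iteratively. Recently Afshordi and Giesel \cite{ag} obtained the same background from a cuscuton action with no additional local mode. They left open both its perturbations and its agreement with anisotropic LQC.

A function of the expansion alone cannot pass the anisotropic test, as Bodendorfer, Mele and M\"unch showed in the mimetic setting \cite{bmm}. Lagrangians depending on the whole extrinsic curvature have been used to reproduce polymerized spherically symmetric models \cite{blln,hl}, but they keep the mimetic mode. Sakakihara \emph{et al.} \cite{sytq} built a cuscuton-type theory with bounded shear. Its dynamics is not that of LQC, and they found it stable for a wide range of wave numbers, with possible instabilities remaining.

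In the present paper we construct what is, to our knowledge, the first covariant action with the exact Bianchi I dynamics of LQC and no extra local degree of freedom. We promote the three holonomy angles to a spatial tensor, take its matrix sine, and use its trace as the clock that defines the slicing. Removing the extra mode by making the trace of the gravitational momentum uniform is the mechanism of the VCDM theory \cite{ddm} and of the auxiliary constraints of \cite{yogm}, and the variables are those of York \cite{york}. What has to be proved is that this mechanism survives a bounce with Planckian shear: the clock must not stop, the constraints must not degenerate, and short waves must not become unstable. The first two points will follow from one trigonometric identity. The third requires either moderate shear or a term with higher spatial derivatives, in the spirit of \cite{horava}.

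Section II introduces the theories and their homogeneous solutions, and Section III counts the degrees of freedom. Section IV treats perturbations, first on Bianchi I and then on FLRW backgrounds. In Section V we compare with other models and decouple the equations of \cite{hae}. Section VI applies the results to the matter bounce, and Section VII concludes.

We set $\hbar=c=8\pi G=1$, use the signature $(-+++)$, and adopt the following notation:
\begin{enumerate}
\item For symmetric spatial tensors, $s\cdot\sigma=s^{ij}\sigma_{ij}$ and $s^2=s\cdot s$.
\item $D$, $\Delta$, $\mathcal R$ and $\varepsilon$ are the connection, Laplacian, scalar curvature and volume form of a slice.
\item $\ell=\gamma_{\rm BI}\sqrt{\Delta_{\rm gap}}$, where $\gamma_{\rm BI}$ is the Barbero--Immirzi parameter and $\Delta_{\rm gap}$ the area gap. Thus $\rho_c=3/\ell^2$.
\end{enumerate}

\section{A class of covariant theories}

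Let $\beta$ be a scalar field with time-like gradient, and set
\begin{equation}
u_\mu=\frac{\beta_{,\mu}}{\sqrt{-\beta_{,\nu}\beta^{,\nu}}},\qquad \gamma_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu .
\end{equation}
We take $u^\mu$ to point to the future, so that $\beta$ decreases with time. Let $\chi=\nabla_\mu u^\mu$ be the expansion of $u^\mu$ and $\sigma_{\mu\nu}$ its shear. We introduce an auxiliary symmetric tensor, of which only the spatial traceless part $s_{\mu\nu}$ appears, and define
\begin{equation}
b_{\mu\nu}=\beta\gamma_{\mu\nu}+s_{\mu\nu},\qquad
\mathcal B_{\mu\nu}=\varepsilon_{\rho\tau(\mu}D^\rho s^\tau{}_{\nu)} .
\end{equation}
Given a smooth scalar function $E$ of the matrix $b^\mu{}_\nu$ and a length $\lambda\ge0$, the action is
\begin{equation}\label{action}
S=\int\sqrt{-g}\left(\frac12R+f+\mathcal L_m\right)d^4x,\qquad
f=\frac13\chi^2-\frac12\sigma^2+s\cdot\sigma-2\beta\chi+E(b)-\frac{\lambda^2}{2}\mathcal B^2,
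\end{equation}
with $\mathcal L_m=-\frac12\phi_{,\mu}\phi^{,\mu}-V(\phi)$. Unless otherwise stated we choose
\begin{equation}\label{E}
E(b)=\frac{1}{2\ell^2}\left[(\tr\sin\ell b)^2-\tr\left(\sin^2\ell b\right)\right].
\end{equation}
The matrix sine is defined by its power series, so no branches have to be chosen. By the Gauss equation, up to a boundary term,
\begin{equation}\label{action2}
S=\int\sqrt{-g}\left(\frac12\mathcal R+s\cdot\sigma-2\beta\chi+E(b)-\frac{\lambda^2}{2}\mathcal B^2+\mathcal L_m\right)d^4x .
\end{equation}

For $\ell,\lambda\to0$ one has $E\to3\beta^2-\frac12s^2$ and $f\to\frac13(\chi-3\beta)^2-\frac12(\sigma-s)^2$. We will see in Section III that this limit is GR in constant mean curvature slicing. The shift $\beta\to\beta+\pi/\ell$ changes (\ref{action2}) only by a boundary term, so the same limit holds on both sides of the bounce.

\subsection{The background}

Consider $ds^2=-N^2dt^2+\sum_ia_i^2dx_i^2$ on a torus, with $\phi=\phi(t)$, $b^i{}_j={\rm diag}(b_1,b_2,b_3)$ and $\beta=\frac13\sum_i b_i$ a function of $t$ with $\dot\beta<0$. These configurations are the fixed points of the compact group of translations and reflections of the axes. Hence the reduced action gives all the field equations \cite{palais}.

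Write $a^3=a_1a_2a_3$, $p_i=a^3/a_i$, $H_i=\dot a_i/(Na_i)$ and
\begin{equation}
\theta_i=\ell b_i,\qquad S_i=\sin\theta_i,\qquad C_i=\cos\theta_i .
\end{equation}
Here $\mathcal R=\mathcal B_{ij}=0$ and $s\cdot\sigma-2\beta\chi=\sum_ib_i(H_i-\chi)$, so the Lagrangian is
\begin{equation}\label{reduced}
L=-\sum_ia_ib_i\,\dot p_i+\frac{Na^3}{\ell^2}(S_1S_2+S_2S_3+S_3S_1)+a^3\left(\frac{\dot\phi^2}{2N}-NV\right).
\end{equation}
The variables $c_i=\gamma_{\rm BI}a_ib_i$ therefore satisfy $\{c_i,p_j\}=\gamma_{\rm BI}\delta_{ij}$. With $\bar\mu_1=\sqrt{\Delta_{\rm gap}\,p_1/(p_2p_3)}$ and its cyclic permutations we have $\theta_i=\bar\mu_ic_i$, and the lapse imposes
\begin{equation}\label{lqc}
-\frac{\sqrt{p_1p_2p_3}}{\gamma_{\rm BI}^2\Delta_{\rm gap}}\sum_{i<j}\sin(\bar\mu_ic_i)\sin(\bar\mu_jc_j)+\sqrt{p_1p_2p_3}\,\rho=0 .
\end{equation}
These are the Poisson brackets and the effective constraint of Bianchi I LQC \cite{awe}.

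It remains to see which LQC solutions satisfy $\dot\beta<0$, since otherwise the covariant action is not defined. Put $N=1$ and $E_i=\partial E/\partial b_i$. Varying $N$, $b_i$ and $a_i$ in (\ref{reduced}) gives
\begin{equation}\label{bg}
E=\rho,\qquad \chi-H_i=E_i,\qquad \frac{d}{dt}\left[a^3(b_i-b_j)\right]=0,\qquad
\dot\beta=-\frac12\left(\dot\phi^2+s\cdot\sigma\right).
\end{equation}
Define $d_{12}=\frac12(\theta_1-\theta_2)$, $m_{12}=\frac12(\theta_1+\theta_2)$ and
\begin{equation}
\Gamma_{12}=\cos d_{12}+S_3\sin m_{12},
\end{equation}
and likewise for the other pairs. Since $\ell E_1=C_1(S_2+S_3)$,
\begin{equation}\label{Hdiff}
\ell(H_1-H_2)=\sin(\theta_1-\theta_2)+S_3(C_2-C_1)=2\Gamma_{12}\sin d_{12},
\end{equation}
and thus
\begin{equation}\label{ssigma}
s\cdot\sigma=\frac13\sum_{i<j}(b_i-b_j)(H_i-H_j)=\frac{4}{3\ell^2}\sum_{i<j}\Gamma_{ij}\,d_{ij}\sin d_{ij}.
\end{equation}
From $S_1S_2=\sin^2m_{12}-\sin^2d_{12}$ and $S_1+S_2=2\sin m_{12}\cos d_{12}$ we obtain the key identity
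\begin{equation}\label{key}
\Gamma_{12}^2=\ell^2E+1-C_3^2\sin^2m_{12}\ \ge\ \ell^2\rho .
\end{equation}
So no $\Gamma_{ij}$ can vanish while $\rho>0$.

Suppose that all $|\theta_i-\theta_j|\le\pi/2$ at one instant. By the third equation in (\ref{bg}), this happens for every solution whose volume is unbounded. At that instant $\cos d_{12}\ge1/\sqrt2$ and
\begin{equation}
S_3\sin m_{12}=\tfrac12\left[\cos(\theta_3-m_{12})-\cos(\theta_3+m_{12})\right]\ge-\tfrac12 .
\end{equation}
Hence all $\Gamma_{ij}$ are positive at that instant, and by (\ref{key}) at all times. Moreover $|d_{ij}|$ never reaches $\pi$, because there $\Gamma_{ij}\le0$. Every term of (\ref{ssigma}) is then non-negative. The sum is positive unless the $b_i$ coincide, which by (\ref{bg}) happens either always or never.

We call a solution \emph{regular} if $\dot\beta<0$ throughout. We have shown the following.

\begin{result}\label{r1}
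For every $V$ and $\lambda\ge0$, the diagonal Bianchi I solutions of (\ref{action})--(\ref{E}) are exactly the regular solutions of effective LQC. Every anisotropic LQC solution with $\rho>0$ and unbounded volume is regular, however large its shear at the bounce and even where $\dot\phi=0$. An isotropic solution is regular as long as $\dot\phi\ne0$.
\end{result}

Near isotropy we expand $E=F(\beta)-\frac12\kappa(\beta)s^2+O(s^3)$ and set $X=\dot\phi^2/2$, $\Omega=F''/6$. For any $E$, the FLRW equations are
\begin{equation}\label{flrw}
\rho=F,\qquad H=F'/6,\qquad \dot\beta=-X,\qquad \dot H=-\Omega X .
\end{equation}
For (\ref{E}), with $x=\rho/\rho_c$,
\begin{equation}\label{kappa}
F=\rho_c\sin^2\ell\beta,\qquad H^2=\frac\rho3(1-x),\qquad \Omega=1-2x,\qquad \kappa=1+x .
\end{equation}
A small shear evolves as $\sigma_{ij}=\kappa s_{ij}$, so its size is proportional to $(1+x)/a^3$. Adding a function $f(\chi)$ to GR gives $1/a^3$, so such theories already differ from LQC at first order in the shear.

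\begin{remark}
For $\lambda=0$ the same reduction on diagonal Bianchi II and IX metrics gives the constraint $\rho=E+\frac12\mathcal R$. This is the effective constraint of the ``K'' quantization \cite{swe} without inverse triad corrections. Those models are thus reproduced on any interval where $\dot\beta<0$.
\end{remark}

\section{Hamiltonian analysis}

We now drop all symmetry assumptions and take the slices to be compact and without boundary. Choose coordinates in which $\beta$ is a prescribed decreasing function of $t$. No equation is lost: since $\beta_{,\mu}\neq0$, the equation for $\beta$ follows from the others by covariance.

In ADM variables, (\ref{action2}) is linear in $\dot\gamma_{ij}$, with coefficient
\begin{equation}
\pi^{ij}=\sqrt\gamma\left(\tfrac12s^{ij}-\beta\gamma^{ij}\right),\qquad\mbox{that is,}\qquad
b^i{}_j=\frac{2\pi^i{}_j-\pi^k{}_k\delta^i_j}{\sqrt\gamma}.
\end{equation}
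The auxiliary tensor is therefore the traceless part of the momentum. We regard $b$ as a function of an unconstrained $\pi^{ij}$ and fix its trace with a multiplier $\alpha$:
\begin{equation}\label{canonical}
S=\int\left(\pi^{ij}\dot\gamma_{ij}+p_\phi\dot\phi-N\mathcal H-N^i\mathcal H_i-\alpha\,\mathcal C\right)d^3x\,dt,
\end{equation}
\begin{equation}
\mathcal H=\sqrt\gamma\left(\rho-E-\frac12\mathcal R+\frac{\lambda^2}2\mathcal B^2\right),\qquad
\mathcal H_i=-2D_j\pi^j{}_i+p_\phi\phi_{,i},\qquad
\mathcal C=\pi^k{}_k+3\beta(t)\sqrt\gamma .
\end{equation}
The density and mean pressure are $\rho=\frac{p_\phi^2}{2\gamma}+\frac12|D\phi|^2+V$ and $P=\frac{p_\phi^2}{2\gamma}-\frac16|D\phi|^2-V$.

The $\mathcal H_i$ generate spatial diffeomorphisms and are first class. The constraint $\mathcal C$ contains no derivatives and so commutes with itself. On the constraint surface, $\mathcal C[2\psi]=\int2\psi\,\mathcal C\,d^3x$ generates $\delta\gamma_{ij}=2\psi\gamma_{ij}$ with $\tr b$, $\sqrt\gamma s^i{}_j$, $\phi$ and $p_\phi$ fixed. Under this variation
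\begin{align}
\delta(\sqrt\gamma\rho)&=-3\sqrt\gamma P\psi, &
\delta(\sqrt\gamma E)&=3\sqrt\gamma\,(E-E'[s])\psi,\nonumber\\
\delta(\sqrt\gamma\mathcal R)&=\sqrt\gamma\,(\mathcal R\psi-4\Delta\psi), &
\delta(\sqrt\gamma\mathcal B^2)&=-\sqrt\gamma\,(5\mathcal B^2\psi+4w^kD_k\psi),
\end{align}
where $E'[s]$ is the derivative of $E$ in the direction $s$ and $w_k=\varepsilon_{kli}s^l{}_j\mathcal B^{ij}$. For the last formula, note that $s^i{}_j\to e^{-\psi}s^i{}_j$ would give $\mathcal B^i{}_j\to e^{-2\psi}\mathcal B^i{}_j$, and that here $s^i{}_j$ carries a further factor $e^{-2\psi}$. Using $\mathcal H\approx0$ to eliminate $E$, we find
\begin{equation}\label{bracket}
\{\mathcal H,\mathcal C[\alpha]\}\approx-\sqrt\gamma\,\mathbb L\alpha,\qquad
\mathbb L=-\Delta+\lambda^2w^kD_k+W,
\end{equation}
\begin{equation}\label{W}
W=\frac32\left(\rho+P-E'[s]\right)-\frac12\mathcal R+2\lambda^2\mathcal B^2 .
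\end{equation}

The operator $\mathbb L$ is elliptic for every $E$ and every configuration. If $W>0$, the maximum principle shows that it has no kernel. Its index is zero, so it is invertible, and its Green function is positive. Preservation of $\mathcal C$ and $\mathcal H$ in time requires
\begin{equation}\label{multipliers}
\mathbb L^\dagger N=-3\dot\beta,\qquad \sqrt\gamma\,\mathbb L\alpha=\{\mathcal H,\mathcal H[N]\}.
\end{equation}
These equations determine $N>0$ and $\alpha$ and produce no further constraint. Thus $\mathcal H$ and $\mathcal C$ are second class, and the $14$ canonical variables describe $\frac12(14-2\cdot3-2)=3$ degrees of freedom per point. On Bianchi I, (\ref{bg}) gives $E'[s]=-s\cdot\sigma$, so that
\begin{equation}\label{Wbeta}
W=-3\dot\beta .
\end{equation}

\begin{result}\label{r2}
On the open set $W>0$ of its constraint surface, the nonlinear theory has three local degrees of freedom, as does GR with one scalar field. This set contains every slice of every regular Bianchi I solution, including the bounce.
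\end{result}

\begin{remark}
For $\ell=\lambda=0$, $\mathcal H$ is the Hamiltonian constraint of GR and $\{\mathcal H,\mathcal H[N]\}\approx0$. Then (\ref{multipliers}) gives $\alpha=0$, and the field equations are those of Einstein with $\chi=3\beta(t)$.
\end{remark}

\section{Perturbations}

We expand (\ref{canonical}) around a regular Bianchi I solution with $N=1$, keeping $\mathcal C=0$. All components refer to the background frame $a_idx^i$. For a mode $\mathbf k\neq0$ let
\begin{equation}
q=\sum_i\frac{k_i^2}{a_i^2},\qquad n_i=\frac{k_i}{a_i\sqrt q}.
\end{equation}
The quadratic action has real coefficients, so we treat the Fourier amplitudes as real.

In matrix notation, parametrize the spatial metric and the traceless momentum by
\begin{equation}
(\gamma_{ij})=e^{2\psi}e^{2h},\qquad (\sqrt\gamma\,s^i{}_j)=e^{-h}\,\Sigma\,e^{h},\qquad \sqrt\gamma=a^3e^{3\psi},
\end{equation}
with $h$ and $\Sigma=\bar\Sigma+\delta\Sigma$ symmetric and traceless. Since $e^{-h}\partial_t(e^{2h})e^{-h}=2\dot h+O(h^3)$, up to cubic terms and a total derivative,
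\begin{equation}\label{kinetic}
\pi^{ij}\dot\gamma_{ij}=\tr(\Sigma\dot h)+\tr(\Sigma e^{-h}\mathsf He^{h})+2\dot\beta\sqrt\gamma,\qquad \mathsf H={\rm diag}(H_1,H_2,H_3).
\end{equation}
A spatial diffeomorphism shifts $h$ by the traceless part of $n_{(i}\xi_{j)}$ with $\xi$ arbitrary. The condition $h_{ij}n_j=0$ therefore fixes the gauge completely. Let $\epsilon^A$, $A=1,2$, be an orthonormal basis of transverse traceless (TT) matrices, parallel transported along the curve $n(t)$ on the unit sphere. We define
\begin{equation}
h=Q_A\epsilon^A,\qquad \Pi_A=\tr(\delta\Sigma\,\epsilon^A),\qquad Q_3=\delta\phi,\qquad \Pi_3=\delta p_\phi .
\end{equation}

The perturbed shift and lapse impose the linearized constraints
\begin{align}
\delta\Sigma\,n&=\left[\tr(\bar\Sigma h)+a^3\dot\phi\,\delta\phi\right]n-h\bar\Sigma n,\label{mom}\\
2a^3(q+W)\psi&=\dot\phi\,\delta p_\phi+a^3V_\phi\,\delta\phi+\tr(\sigma\,\delta\Sigma).\label{ham}
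\end{align}
The first follows from $\sqrt\gamma D_js^j{}_i=\partial_j(\sqrt\gamma s^j{}_i)-\frac12\sqrt\gamma s^{jl}\partial_i\gamma_{jl}$. The second follows from (\ref{bracket}) and the fact that a TT perturbation does not change $\mathcal R$ at first order. Equation (\ref{mom}) expresses the three non-TT components of $\delta\Sigma$ in terms of $Q$, with coefficients independent of $|\mathbf k|$. Since $W>0$, equation (\ref{ham}) then determines $\psi$ for every $\mathbf k\ne0$.

After substitution the quadratic Lagrangian is $\Pi\cdot\dot Q-\mathcal H_2$, with
\begin{equation}\label{H2}
\mathcal H_2=\frac{a^3q}{2}|Q|^2-a^3q\,\psi^2+\frac{\lambda^2q}{2a^3}\left|\Pi_AJ\epsilon^A+\Lambda(Q,\psi)\right|^2+U(Q,\Pi,\psi).
\end{equation}
The first two terms come from $\frac12\sqrt\gamma(|D\phi|^2-\mathcal R)$. The third comes from $\mathcal B^2$. Indeed, $\mathcal B$ vanishes on the background and each term of $\delta\mathcal B$ has exactly one spatial derivative, so $\Lambda$ is a linear map independent of $|\mathbf k|$. The map $(J\epsilon)_{ij}=\varepsilon_{kl(i}n^k\epsilon^l{}_{j)}$ is an isometry on TT matrices.

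The quadratic form $U$ collects all terms without spatial derivatives, including those from (\ref{kinetic}) and from $\dot\epsilon^A$. It is independent of $|\mathbf k|$. Its part quadratic in $\Pi$ comes only from $\sqrt\gamma(\rho-E)$ and equals
\begin{equation}\label{A}
\frac{1}{2a^3}\left(\mathcal A_{AB}\Pi_A\Pi_B+\Pi_3^2\right),\qquad \mathcal A_{AB}=-E''[\epsilon^A,\epsilon^B].
\end{equation}

\subsection{Stability of the anisotropic backgrounds}

We first compute $\mathcal A$. Second order perturbation theory for the eigenvalues of $b$ gives
\begin{equation}
E''[\epsilon,\epsilon]=\sum_{i,j}E_{ij}\epsilon_{ii}\epsilon_{jj}+\sum_{i\ne j}\frac{E_i-E_j}{b_i-b_j}\,\epsilon_{ij}^2,
\end{equation}
extended by continuity to equal eigenvalues. Here $E_{11}=-S_1(S_2+S_3)$ and $E_{12}=C_1C_2$. For traceless $\epsilon$ we use $2\epsilon_{11}\epsilon_{22}=\epsilon_{33}^2-\epsilon_{11}^2-\epsilon_{22}^2$ and (\ref{Hdiff}) to get
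\begin{equation}\label{hessian}
-E''[\epsilon,\epsilon]=\sum_iA_i\,\epsilon_{ii}^2+\sum_{i\ne j}\Gamma_{ij}\frac{\sin d_{ij}}{d_{ij}}\,\epsilon_{ij}^2,\qquad
A_1=\cos(\theta_1-\theta_2)+\cos(\theta_1-\theta_3)-C_2C_3,
\end{equation}
with $A_2$ and $A_3$ given by cyclic permutation. All the coefficients are positive if
\begin{equation}\label{moderate}
|\theta_i-\theta_j|<\pi/3\qquad\mbox{for all }i,j .
\end{equation}

Now fix a compact time interval $I$. For $Z=(Q,\Pi)$ define
\begin{equation}\label{norm}
\|Z\|^2=(1+q)|Q|^2+|\Pi|^2+\lambda^2q\,(\Pi_1^2+\Pi_2^2).
\end{equation}
Constants below may depend on the background, $I$ and $\lambda$, but not on $\mathbf k$. On $I$, $q$ is comparable to $|\mathbf k|^2$. The ratio $\dot q/q$ and the time derivatives of $n$ and $\epsilon^A$ are bounded uniformly in $\mathbf k$.

By (\ref{ham}), $|\psi|\le C(|Q|+|\Pi|)/(1+q)$. Hence, for large $q$, every term of (\ref{H2}) that contains $\psi$ is $O(q^{-1/2})\|Z\|^2$. The same holds for every term of $U$ that contains $Q$. Therefore
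\begin{equation}\label{principal}
\mathcal H_2=\frac{a^3q}{2}|Q|^2+\frac{1}{2a^3}\left(\mathcal A_{AB}\Pi_A\Pi_B+\Pi_3^2+\lambda^2q\left|\Pi_AJ\epsilon^A+\Lambda(Q,0)\right|^2\right)+O(q^{-1/2})\|Z\|^2 .
\end{equation}
We distinguish two cases.
\begin{enumerate}
\item If $\lambda=0$ and (\ref{moderate}) holds on $I$, then $\mathcal A$ is uniformly positive by (\ref{hessian}).
\item If $\lambda>0$, we use $\Pi_1^2+\Pi_2^2\le2|\Pi_AJ\epsilon^A+\Lambda(Q,0)|^2+C|Q|^2$. The two terms of (\ref{principal}) proportional to $q$ then control $q(|Q|^2+\Pi_1^2+\Pi_2^2)$. For large $q$ they absorb the term with $\mathcal A$, whatever its sign.
\end{enumerate}
In both cases there are positive constants $k_0$, $c$ and $C$ with
\begin{equation}\label{coercive}
c\,\|Z\|^2\le\mathcal H_2\le C\,\|Z\|^2\qquad\mbox{for }|\mathbf k|\ge k_0,\ t\in I.
\end{equation}

Differentiating the coefficients of (\ref{mom})--(\ref{H2}) in time does not raise their order in $q$, so $|\partial_t\mathcal H_2|\le C\|Z\|^2$. Along a solution $d\mathcal H_2/dt=\partial_t\mathcal H_2$. Gronwall's inequality and (\ref{coercive}) then give
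\begin{equation}\label{bound}
\|Z(t)\|\le C\,\|Z(t')\|\qquad\mbox{for all }t,t'\in I,
\end{equation}
when $|\mathbf k|\ge k_0$. For $0<|\mathbf k|\le k_0$, the coefficients of Hamilton's equations are uniformly bounded, because $q+W\ge\min_IW>0$. So (\ref{bound}) holds for these modes too.

\begin{result}\label{r3}
Consider a regular Bianchi I solution on a compact time interval. Assume either that $\lambda>0$, or that $\lambda=0$ and (\ref{moderate}) holds. Then each mode consists of three canonical pairs with a smooth Hamiltonian, which is positive definite for large $|\mathbf k|$. The bound (\ref{bound}) holds with one constant for all $\mathbf k\neq0$. In this sense there are no ghosts and no gradient instabilities, for any direction or polarization.
\end{result}

\begin{remark}
The quantity $\rho_\sigma=\frac12s^2$ scales exactly as $a^{-6}$ and is the usual shear density in the classical regime. Since $(b_i-b_j)^2\le2s^2$, condition (\ref{moderate}) holds whenever $\rho_\sigma<\pi^2\rho_c/108\simeq0.09\,\rho_c$.
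\end{remark}

\begin{remark}\label{sharp}
For $\lambda=0$ some restriction is necessary. Take $\theta_i=-\frac\pi2+(\delta,-\delta,0)$ with $\frac\pi3<\delta<\frac\pi2$. Then $\ell^2\rho=\cos^2\delta+2\cos\delta>0$, and $\Gamma_{ij}>0$ by (\ref{key}) and continuity from $\delta=0$, so $\dot\beta<0$. For $n=(0,0,1)$ and $\epsilon={\rm diag}(1,-1,0)/\sqrt2$, equation (\ref{hessian}) gives $\cos2\delta+\cos\delta<0$, which is a negative squared speed. With $\lambda>0$ a finite band of modes may still grow on such a background, but the growth is limited by (\ref{bound}).
\end{remark}

\subsection{Scalar perturbations}

On an FLRW background with $X>0$, scalar and tensor modes decouple by isotropy. We keep $E$ general. For scalar modes $h=0$, and (\ref{mom}) gives
\begin{equation}
s_{ij}=\tfrac32\dot\phi\,\delta\phi\left(n_in_j-\tfrac13\delta_{ij}\right),\qquad s^2=3X\delta\phi^2,\qquad \delta\mathcal B_{ij}=0 .
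\end{equation}
Thus $\lambda$ drops out. By (\ref{principal}), short scalar waves travel at the speed of light at all times, including the bounce.

To find the exact equation, write $p_\phi=\sqrt\gamma(\dot\phi+\varpi)$, where $\dot\phi$ is the background value. Expanding (\ref{canonical}) with the help of (\ref{flrw}) and (\ref{kinetic}) gives
\begin{equation}\label{L2}
\frac{\mathcal L_2}{a^3}=\varpi\,\delta\dot\phi-\frac12\varpi^2-\frac12(q+V_{\phi\phi}+3\kappa X)\delta\phi^2+3\psi(\dot\phi\,\delta\dot\phi-V_\phi\delta\phi)+q\psi^2,
\end{equation}
subject to (\ref{ham}), which now reads $\dot\phi\,\varpi+V_\phi\delta\phi=2q\psi$. Set $\delta\phi=\dot\phi\,\xi$. By the Klein--Gordon equation,
\begin{equation}
\varpi=\ddot\phi\,\xi+\frac{2(q\psi+3HX\xi)}{\dot\phi},\qquad
V_{\phi\phi}\dot\phi=-\dddot\phi-3H\ddot\phi-3\dot H\dot\phi,
\end{equation}
and the fourth term of (\ref{L2}) equals $6\psi a^{-3}\partial_t(a^3X\xi)$. After integration by parts the terms with $\ddot\phi$ and $\dddot\phi$ cancel, leaving
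\begin{equation}
\frac{\mathcal L_2}{a^3}=2(q\psi+3HX\xi)\dot\xi-6X\xi\dot\psi-\frac{(q\psi+3HX\xi)^2}{X}+X(3\dot H-q-3\kappa X)\xi^2+q\psi^2 .
\end{equation}

Next we introduce the co-moving curvature perturbation $\zeta=\psi-H\xi$ and the variable $\eta=(q+3X)\xi$. Since $a^3q=ak^2$, integration by parts replaces $2q\zeta\dot\xi$ by $-2q\xi(\dot\zeta+H\zeta)$ and $2qH\xi\dot\xi$ by $-q(\dot H+H^2)\xi^2$. With $\dot H=-\Omega X$ we arrive at
\begin{equation}\label{master}
\frac{\mathcal L_2}{a^3}=-2\eta\dot\zeta-\frac{(q\zeta+H\eta)^2}{X}-M\eta^2+q\zeta^2,
\end{equation}
where
\begin{equation}\label{M}
M=X\,\frac{(1-\Omega)q+3(\kappa-\Omega)X}{(q+3X)^2}.
\end{equation}
Let $\mathcal D=H^2+MX$. Eliminating $\eta$ and integrating the $\zeta\dot\zeta$ term by parts gives $\mathcal L_2=a^3(X/\mathcal D)(\dot\zeta^2-c_k^2q\zeta^2)$. In conformal time $\tau$ this yields the Mukhanov--Sasaki equation for $v=z\zeta$:
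\begin{equation}\label{MS}
v''+\left(c_k^2k^2-\frac{z''}{z}\right)v=0,\qquad z^2=\frac{2a^2X}{\mathcal D},\qquad
c_k^2=\frac{\mathcal D}{X}\left[\frac1a\frac{d}{dt}\left(\frac{aH}{\mathcal D}\right)-1\right]+\frac{qM}{X}.
\end{equation}
For the LQC choice (\ref{kappa}),
\begin{equation}\label{MLQC}
M=\frac{\rho}{\rho_c}\,\frac{X(2q+9X)}{(q+3X)^2}.
\end{equation}
This is positive when $\rho>0$, so $\mathcal D$ never vanishes.

\begin{result}\label{r4}
For any potential and any FLRW solution with $\rho>0$ and $\dot\phi\ne0$, scalar perturbations obey the single equation (\ref{MS}) with (\ref{MLQC}). For every $k$, $z^2$ is positive and all coefficients are smooth, in particular at $\rho=\rho_c/2$ and at the bounce.
\end{result}

\begin{remark}
Because $z$ depends on $k$, the coefficient $c_k$ is not itself the signal speed. For $H\neq0$ it has the expected limit $c_k^2\to\Omega+(1-\Omega)=1$ as $k\to\infty$. This limit is not uniform near $H=0$, where the speed should be read from (\ref{principal}).
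\end{remark}

\subsection{Tensor perturbations}

For tensor modes on FLRW, $\bar\Sigma=0$, $\psi=0$ and $n$ is constant. Then (\ref{H2}) is exactly
\begin{equation}
\mathcal H_2=\frac{\kappa+\lambda^2q}{2a^3}\,\Pi_A\Pi_A+\frac{a^3q}{2}\,Q_AQ_A .
\end{equation}
For (\ref{E}), the variable $v_T=z_TQ_A$ therefore satisfies
\begin{equation}\label{tensor}
v_T''+\left(c_T^2k^2-\frac{z_T''}{z_T}\right)v_T=0,\qquad
c_T^2=1+\frac{\rho}{\rho_c}+\frac{\lambda^2k^2}{a^2},\qquad z_T=\frac{a}{c_T}.
\end{equation}
This equation is regular, has $c_T^2\geq1$, and reduces to that of GR for $\rho\ll\rho_c$ and $\lambda k/a\ll1$.

\section{Comparison with other models}

The following models all have the isotropic background of LQC. Several of them lead to (\ref{master}) and differ only in the function $M$.

\begin{enumerate}

\item \emph{The deformed algebra approach} \cite{cmbg}.

Its scalar equation is (\ref{MS}) with $M=0$. Then $z=a\dot\phi/H$ diverges at the bounce, and $c_k^2=\Omega$ is negative for $\rho>\rho_c/2$ at arbitrarily large $k$.

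\item \emph{The $f(\chi)$ theory} \cite{hae}.

The function of \cite{hae} can be written as $f=\frac13\chi^2+F(\beta)-2\beta\chi$, evaluated at its stationary point $F'(\beta)=2\chi$. The theory is thus (\ref{action2}) with $E=F-\frac12s^2$ and $\lambda=0$, except that $u_\mu$ is normal to the level surfaces of $\phi$ and $\beta$ is an independent auxiliary field.

In the gauge $\delta\phi=0$, $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$, its Lagrangian is
\begin{equation}
\sqrt\gamma\left[2\dot\beta+\frac XN+N\left(F-V-\frac12s^2+\frac12\mathcal R\right)+N^i\left(D_js^j{}_i-2\beta_{,i}\right)\right].
\end{equation}
The shift constraint gives $s^2=6\,\delta\beta^2$. With $\eta=3\delta\beta$ and $N=1+\nu$, using (\ref{flrw}) and one integration by parts,
\begin{equation}
\frac{\mathcal L_2}{a^3}=-2\eta\dot\zeta+X\nu^2+2\nu(q\zeta+H\eta)-\frac{1-\Omega}{3}\eta^2+q\zeta^2 .
\end{equation}
Eliminating $\nu$ gives (\ref{master}) with $M=(1-\Omega)/3$. So the scalar perturbations, which are coupled in the longitudinal gauge used in \cite{hae}, reduce exactly to the single equation (\ref{MS}). On the LQC background,
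\begin{equation}
M=\frac{2\rho}{3\rho_c},\qquad z^2=\frac{3a^2(1+P/\rho)}{1+P/\rho_c}.
\end{equation}
Here the term $qM/X$ makes the scalar dispersion relation quartic. Unlike (\ref{action}), this theory has $\kappa=1$ and is undefined whenever $\dot\phi=0$.

\item \emph{Cuscuton LQC} \cite{ag}.

Take $E=F-\frac12s^2$ and $\lambda=0$ in (\ref{action}), which gives a theory of VCDM type \cite{ddm}. Eliminating $s$,
\begin{equation}
f=\left(\tfrac13F'-2\beta\right)\chi+F-\tfrac1{12}F'^2+\tfrac13\left(\chi-\tfrac12F'\right)^2 .
\end{equation}
After integration by parts, the first three terms are the Lagrangian of \cite{ag}, whose angle is $2\ell\beta$. The last term is proportional to the square of the cuscuton constraint. Hence every solution of \cite{ag} with $\rho>0$, exact or linearized, also solves this theory. Its scalar perturbations thus obey (\ref{MS}) with $M=2xX/(q+3X)$, which is (\ref{M}) for $\kappa=1$. For perturbations of general cuscuton models on FLRW see \cite{bkg,qy}. Since $\kappa\neq1+x$, the model of \cite{ag} does not reproduce anisotropic LQC.

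\item \emph{Separate universes} \cite{we,jw}.

Javed and Wilson-Ewing \cite{jw} recently derived $z_T=a/\sqrt{1+\rho/\rho_c}$ for super-horizon tensor modes from a lattice of Bianchi I patches, a method that does not determine the gradient term. Equation (\ref{tensor}) has their equation as its $k\to0$ limit and gives a covariant extension of it to all $k$.

For scalar modes, a lattice of isotropic patches gives $z=a\dot\phi/H$ \cite{we}. We find instead $M\to(\kappa-\Omega)/3=x$ as $k\to0$. The momentum constraint forces a scalar mode to carry shear, and $M$ would vanish in this limit only for $\kappa=\Omega$, which (\ref{lqc}) excludes.

\end{enumerate}

\section{The spectra in the matter bounce scenario}

As an application, take a scalar field that mimics pressureless matter, so that
\begin{equation}
a^{-3}=x=\frac1{1+T^2},\qquad T=\sqrt{\frac{3\rho_c}{4}}\;t,\qquad X=\frac\rho2 .
\end{equation}
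We use the usual long wavelength matching, to leading order in $k/\sqrt{\rho_c}$.

At early times $z=\sqrt3\,a$ and $a=\rho_c\tau^2/12$. The vacuum mode is $v=e^{-ik\tau}(1-i/k\tau)/\sqrt{2k}$, so outside the Hubble radius
\begin{equation}\label{early}
|\zeta|\simeq\sqrt{\frac{\rho_c}{72k^3}}\;\frac1{|T|}.
\end{equation}
For $q\ll X$ we have $M=mx$. Here $m=0$ in the deformed algebra approach, $m=2/3$ in the theories of \cite{hae,ag}, and $m=1$ for (\ref{E}). In this regime (\ref{MS}) gives
\begin{equation}
\dot\zeta\propto\frac{\mathcal D}{Xa^3}=\frac23\,x\left[1+\left(\frac{3m}2-1\right)x\right].
\end{equation}
Since $\int_{-\infty}^\infty x\,dT=\pi$ and $\int_{-\infty}^\infty x^2dT=\pi/2$, the factor $1/|T|$ in (\ref{early}) becomes $\pi(2+3m)/4$ well after the bounce. The spectrum is scale invariant, with amplitude
\begin{equation}
\mathcal P_\zeta=\frac{k^3}{2\pi^2}|\zeta|^2=\frac{(2+3m)^2}{2304}\,\rho_c .
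\end{equation}

For $m=0$ this is the known value $\rho_c/576$ \cite{wemb}. For the theory of \cite{hae} it is $\rho_c/144$, four times the estimate given there. That estimate treats the terms with $\Delta\delta\phi$ as small at long wavelengths. In the longitudinal gauge, however, the growing mode of $\delta\phi$ exceeds $\zeta$ by a factor of order $(k\tau)^{-2}$, so those terms contribute at leading order.

For (\ref{E}) we obtain $\mathcal P_\zeta=25\rho_c/2304$. For tensor modes (\ref{tensor}) gives the factor $\int x(1+x)\,dT=3\pi/2$, in agreement with \cite{jw}. The bounce therefore multiplies the tensor-to-scalar ratio by $(6/5)^2$. It does not cure the excess of tensor modes of the single field matter bounce.

\section{Conclusions}

The action (\ref{action})--(\ref{E}) is local, covariant and single valued, and its Bianchi I sector is that of effective LQC. By the identity (\ref{key}), the trace of the holonomy tensor is a good clock on every anisotropic solution with positive density that reaches large volume. The same identity keeps the constraints non-degenerate, so that no extra local mode appears at the bounce.

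Linear perturbations have positive energy at short wavelengths and are bounded uniformly in the wave vector. This holds at any anisotropy for $\lambda>0$, and under (\ref{moderate}) for $\lambda=0$. On FLRW backgrounds, scalar and tensor modes obey decoupled equations that are regular through the bounce.

The theory has a preferred foliation, determined dynamically, on which the lapse obeys an elliptic equation. Tensor waves are faster than light near the bounce. We have not derived the action from loop quantum gravity, and the free parameter $\lambda$ shows that the Bianchi I dynamics does not fix it uniquely. Our stability result is linear and concerns compact time intervals. The nonlinear Cauchy problem and the strong coupling scale remain open.

\end{document}
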